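\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.9cm,top=2.5cm,bottom=2.5cm,centering,vcentering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\VSASM}{\mathrm{VSASM}}
\newcommand{\VHSASM}{\mathrm{VHSASM}}
\newcommand{\HTSASM}{\mathrm{HTSASM}}
\newcommand{\QTSASM}{\mathrm{QTSASM}}
\newcommand{\DSASM}{\mathrm{DSASM}}
\newcommand{\DASASM}{\mathrm{DASASM}}
\newcommand{\TSASM}{\mathrm{TSASM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Symmetry classes with no product formula]{Symmetry classes of alternating sign matrices\\ with no product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

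\begin{document}
\begin{abstract}
We determine which symmetry classes of alternating sign matrices (ASMs) are enumerated by product formulae.
In the mid 1980s, Robbins recorded conjectural formulae for most of the classes, all of which have since been proved.
He suggested that none exists in the three remaining cases: diagonally symmetric ASMs, diagonally and antidiagonally
symmetric ASMs of even order, and totally symmetric ASMs. We prove this in all three cases. The formulae which are excluded may involve
nested products of polynomials or of arbitrary linear recurrent sequences, polynomial exponents, and case distinctions by residue class.
The proof expands a six-vertex model on a triangle $3$-adically about a point at which its weights are formally stochastic.
This gives all three counts modulo~$9$ in terms of ternary digits, and the resulting pattern is shown to be incompatible with any
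product formula.
\end{abstract}
\maketitle

\section{Preliminaries}
\subsection{Introduction}\label{intro}
A square integer matrix is an alternating sign matrix (ASM) if all partial sums of its rows and columns are $0$ or $1$, and all complete
row and column sums are~$1$. The subject began with the conjecture of Mills, Robbins and Rumsey~\cite{MilRobRum82} that ASMs of fixed order
are counted by a product of factorials. Following a proposal of Stanley, Robbins~\cite{Rob91,Rob00} then examined the ASMs which are invariant
under each subgroup of the symmetry group of a square, and found a dichotomy. In most cases the numbers factor into small primes, and conjectural
product formulae were recorded. In three cases they do not, and it was suggested that no product formula exists.

The first half of this dichotomy was established between 1996 and 2017, with the final case being settled by Behrend, Fischer and
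Konvalinka~\cite{BehFisKon17}. The second half seems to have remained open in all three cases. It was recently restated by
Behrend, Fischer and Koutschan~\cite[Secs.~1 \& 2]{BehFisKou23}, on the evidence of prime factorizations. Finitely many values
cannot decide the matter, since any finite list can be reproduced by a formula with large enough coefficients.
The purpose of this paper is to prove the second half, and so to complete the classification (Corollary~\ref{classification}).

The proof has the following structure. In Sections~\ref{blocks}--\ref{weights}, the three counts are expressed in terms of the six-vertex model on a triangle
with a free diagonal boundary. The partition function is a polynomial in a vertex weight~$c$, and straight enumeration corresponds to $c=-1$.
At $c=2$ the partition function is~$1$, and its derivative there is found in Sections~\ref{stochastic}--\ref{squares} from a convolution equation.
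Since $-1\equiv2\pmod3$, this determines each count modulo~$9$, as given in Theorem~\ref{congruences}. The counts are never divisible by~$3$,
and their residues depart from periodicity on a Cantor-like set of indices. By contrast, it is shown in Section~\ref{padic} that a product which avoids the prime~$3$
is essentially periodic modulo~$9$. The nonexistence result, Theorem~\ref{main}, then follows.

\subsection{Symmetry classes of ASMs}\label{classes}
The subgroups of the symmetry group of a square give eight inequivalent classes. For matrices of order~$n$, they will be denoted as
$\ASM(n)$ (no symmetry), $\VSASM(n)$ (vertical), $\VHSASM(n)$ (vertical and horizontal), $\HTSASM(n)$ (half-turn), $\QTSASM(n)$ (quarter-turn),
$\DSASM(n)$ (diagonal), $\DASASM(n)$ (diagonal and antidiagonal) and $\TSASM(n)$ (all symmetries).
There are no VSASMs, VHSASMs or TSASMs of even order, and no QTSASMs of order $2\bmod4$.
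The known product formulae, in the form given in~\cite[Sec.~2]{BehFisKou23}, are
\begin{equation}\label{known}
\begin{gathered}
|\ASM(n)|=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!},\qquad
|\VSASM(2n+1)|=\prod_{i=1}^n\frac{(6i-2)!}{(2n+2i)!},\\
|\VHSASM(2n+1)|=\prod_{i=0}^{\lfloor n/2\rfloor-1}\frac{(3i+2)!\,(3\lceil n/2\rceil+3i)!}{(n+i)!\,(\lceil3n/2\rceil+i)!},\qquad
|\DASASM(2n+1)|=\prod_{i=0}^n\frac{(3i)!}{(n+i)!},\\
|\HTSASM(n)|=\prod_{i=0}^{\lceil n/2\rceil-1}\frac{(3i)!}{(\lfloor n/2\rfloor+i)!}\;
\prod_{i=0}^{\lfloor n/2\rfloor-1}\frac{(3i+2)!}{(\lceil n/2\rceil+i)!},\\[1mm]
|\QTSASM(4n+k)|=|\ASM(n)|^2\,|\HTSASM(2n+k)|,\quad k\in\{-1,0,1\}.
\end{gathered}
\end{equation}
These were proved by Zeilberger~\cite{Zei96} and Kuperberg~\cite{Kup96} (unrestricted ASMs), Kuperberg~\cite{Kup02} (VSASMs, and HTSASMs and QTSASMs
of even order), Okada~\cite{Oka06} (VHSASMs), Razumov and Stroganov~\cite{RazStr06a,RazStr06b} (HTSASMs and QTSASMs of odd order), and Behrend, Fischer
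and Konvalinka~\cite{BehFisKon17} (DASASMs of odd order).

The three remaining cases are as follows, with initial values shown in Table~\ref{card}.
\begin{itemize}
\item $\DSASM(n)$. A Pfaffian formula for the cardinality was obtained by Behrend, Fischer and Koutschan~\cite{BehFisKou23}.
\item $\DASASM(2n)$. Numerical data for this case, and the other two, was obtained by Robbins~\cite{Rob00} and by Bousquet-M\'elou and Habsieger~\cite{BouHab95}.
\item $\TSASM(2n+1)$. A multiple contour integral for the cardinality was obtained by Li\'enardy and Walmsley Hagendorf~\cite{LieWal25}.
\end{itemize}
Neither the Pfaffian nor the integral will be needed here.

\begin{table}[h]\centering
$\begin{array}{|c|cccccccc|}\hline
\rule{0ex}{2.6ex}n&1&2&3&4&5&6&7&8\\\hline
\rule{0ex}{2.8ex}|\DSASM(n)|&1&2&5&16&67&368&2630&24376\\
|\DASASM(2n)|&2&8&52&568&10436&323144&16866856&1484714416\\
|\TSASM(2n+1)|&1&1&2&4&13&46&248&1516\\[0.6mm]\hline
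\end{array}$\\[2mm]\caption{Numbers of ASMs in the three remaining cases.}\label{card}
\end{table}

\subsection{Product formulae}\label{products}
A nonexistence theorem requires a definition, and a wide one will be used. The sequences in this section consist of nonzero rational numbers,
and need only be defined for large indices. A sequence is linear recurrent if it satisfies a linear recurrence with constant coefficients. Examples are
polynomials, $2^k-1$ and the Fibonacci numbers.

Call a sequence $(r_n)$ \emph{elementary} if there is a modulus $M\ge1$ such that, for each residue~$j$,
\begin{equation}\label{elementary}r_{Mk+j}=f_1(k)^{e_1(k)}\cdots f_I(k)^{e_I(k)}\quad\text{for all large }k,\end{equation}
where the $f_i$ are linear recurrent sequences and the $e_i$ are integer-valued polynomials, all of which may depend on~$j$.
For $m\ge1$, define the ratio operator $R_m$ by $(R_mb)_n=b_{n+m}/b_n$. A sequence $(b_n)$ will be said to \emph{have a product formula} if
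\begin{equation}\label{definition}R_m^{\,d}\,b\text{ is elementary, for some }m\ge1\text{ and }d\ge0.\end{equation}
The following properties indicate the scope of this definition.
\begin{itemize}
\item The class is closed under multiplication and division. This holds because elementary sequences are closed under these operations and under shifts,
and $R_{mm'}^{\,d}b$ is a product of shifts of $R_m^{\,d}b$. The class is also closed under forming running products $\prod_{k\le n}b_k$, and under using a different
formula on each residue class of~$n$.
\item The class contains every sequence
\begin{equation}\label{basic}b_n=\prod_{k=1}^{\lfloor\alpha n+\alpha'\rfloor}f(k)^{e(k,n)},\end{equation}
where $\alpha\ge0$ and $\alpha'$ are rational, $f$ is linear recurrent, and $e$ is an integer-valued quasi-polynomial in $k$ and~$n$.
To see this, choose a period $m$ of the coefficients of $e$ such that $\alpha m$ is an integer. Then $R_mb$ is an elementary sequence multiplied by~\eqref{basic} with
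exponent $e(k,n+m)-e(k,n)$, and induction on the degree of $e$ in $n$ applies.
\item Counting the occurrences of each integer $k$ expresses each formula in~\eqref{known} as a finite product of terms~\eqref{basic}.
For example, $\prod_{i=0}^n(3i)!=\prod_{k=1}^{3n}k^{\,n+1-\lceil k/3\rceil}$. Factors such as $3^{n^2}$, $n^n$, $n!^{\,n}$ and $q$-factorials with $q\ge2$ an integer are also covered.
\item The class contains every sequence of nonzero rationals which is a product of integer powers of Gamma and Barnes $G$-functions with arguments $\alpha n+\alpha'$,
where $\alpha$ is a positive rational and $\alpha'$ is complex. In this case, an iterated ratio is a rational function with rational values at all large integers, and therefore has rational coefficients.
\end{itemize}

\subsection{Earlier work related to the proofs}\label{earlier}
The proofs combine several known ideas, whose sources are as follows.
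\begin{itemize}
\item The correspondence between ASMs and six-vertex configurations is standard~\cite{ElkKupLarPro92}, and models on triangles were used for symmetry classes
in~\cite{Kup02,BehFisKon17,BehFisKou23}. In contrast to these three papers, no use will be made of the Yang--Baxter equation or of spectral parameters.
\item The stochastic six-vertex model is due to Gwa and Spohn~\cite{GwaSpo92}; see also Borodin, Corwin and Gorin~\cite{BorCorGor16}. The splitting of its dynamics into a linear part and
an uncorrelated noise, as used in Section~\ref{convolution}, is a form of the four-point relation of Borodin and Gorin~\cite{BorGor19}.
Here the ``probabilities'' are $-1$ and~$2$, so the model is stochastic only in a formal sense.
\item The $3$-adic interpolation of linear recurrent sequences in Section~\ref{padic} is Skolem's method~\cite{Cas86}.
The strategy of excluding a type of formula through the behavior of residues was used by Garrabrant and Pak~\cite{GarPak17}, for P-recursive sequences modulo~$2$.
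\end{itemize}

\subsection{Symmetric blocks}\label{blocks}
For a sequence $\beta=(\beta_1,\beta_2,\ldots)$ of $0$'s and $1$'s, let $\mathcal{S}_n(\beta)$ be the set of symmetric $n\times n$ integer matrices in which every partial row sum
$A_{i1}+\cdots+A_{ij}$ is $0$ or~$1$, and row $i$ has sum~$\beta_i$. Only $\beta_1,\ldots,\beta_n$ are involved. Then
\begin{align}
\label{Dblock}|\DSASM(n)|&=|\mathcal{S}_n(1,1,1,\ldots)|,\\
\label{Tblock}|\TSASM(2n+1)|&=|\mathcal{S}_n(0,1,0,1,\ldots)|,\\
\label{DAblock}|\DASASM(2n)|&=\sum_{\beta\in\{0,1\}^n}|\mathcal{S}_n(\beta)|\;|\mathcal{S}_n(1-\beta)|,
\end{align}
where $1-\beta=(1-\beta_1,\ldots,1-\beta_n)$.

Equation~\eqref{Dblock} is immediate. For~\eqref{Tblock}, let $\beta_i$ be the row sums of the upper left $n\times n$ block of a TSASM. By vertical symmetry, the central entry of row $i$
is $1-2\beta_i$, which is nonzero. These entries alternate down the central column starting with~$1$, so $\beta=(0,1,0,1,\ldots)$.
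Conversely, a matrix of $\mathcal{S}_n(0,1,0,1,\ldots)$ gives a unique TSASM when it is reflected across a central row and column with entries $1,-1,\ldots,-1,1$.

For~\eqref{DAblock}, note that a $2n\times2n$ matrix $A$ with both diagonal symmetries is equivalent to an arbitrary pair of symmetric matrices
$(A_{ij})_{i,j=1}^n$ and $(A_{i,2n+1-j})_{i,j=1}^n$. The matrix $A$ is an ASM if and only if its first $n$ rows satisfy the ASM conditions.
This means that both blocks have partial row sums $0$ or~$1$, and that their row sums are complementary.

\subsection{Six-vertex model configurations}\label{sixvertex}
Define a configuration of order $n$ with boundary $\beta$ to be a pair of arrays $v_{xy},h_{xy}\in\{0,1\}$, indexed by $x,y\ge0$ with $x+y\le n-1$, such that
\begin{equation}\label{ice}v_{0y}=0,\qquad h_{x0}=\beta_{x+1},\qquad v_{x+1,y}+h_{x,y+1}=v_{xy}+h_{xy}\quad\text{for }x+y\le n-2.\end{equation}
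The pairs $(x,y)$ with $x+y\le n-2$ will be called vertices. With rows $x$ counted downwards and columns $y$ counted leftwards, $v_{xy}$ and $h_{xy}$ label the edges above and to the right of the vertex $(x,y)$.
The last equation of~\eqref{ice} is then the six-vertex rule. No further condition is imposed on the diagonal $x+y=n-1$.

A bijection from $\mathcal{S}_n(\beta)$ to these configurations is given by
\begin{equation}\label{bij}v_{xy}=\sum_{k<i}A_{kj},\qquad h_{xy}=\sum_{k\le j}A_{ik},\qquad\text{where }i=x+1,\ j=n-y.\end{equation}
For the inverse, set $A_{ij}=A_{ji}=v_{x+1,y}-v_{xy}=h_{xy}-h_{x,y+1}$ for $i<j$, and $A_{ii}=h_{xy}-v_{xy}$ for $i=j$.
The partial sums of row $i$ are then the labels met by going down column $i$ of the matrix to the diagonal, and continuing along row~$i$.

If $v_{xy}=h_{xy}$ at a vertex, then $v_{x+1,y}$ and $h_{x,y+1}$ are forced to take the same value. Otherwise, there are two possibilities.
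The vertex will be called \emph{straight} if $(v_{x+1,y},h_{x,y+1})=(v_{xy},h_{xy})$, and \emph{turning} if $(v_{x+1,y},h_{x,y+1})=(h_{xy},v_{xy})$.

\subsection{Weights and the partition function}\label{weights}
Assign weight $-1$ to a straight vertex, weight $c$ to a turning vertex, and weight $1$ to a vertex with $v_{xy}=h_{xy}$.
Let $Z_n(\beta;c)\in\Z[c]$ be the sum, over all configurations of order $n$ with boundary~$\beta$, of the product of vertex weights. For example,
$Z_3(1,1,1;c)=c-(c-1)^2$.

The number of straight or turning vertices has the same parity as the sum of $v_{xy}+h_{xy}$ over all vertices. By~\eqref{ice}, the part of this sum with $x+y=\ell$ is
$\beta_1+\cdots+\beta_{\ell+1}$. Hence, all configurations have the same weight at $c=-1$, and
\begin{equation}\label{count}|\mathcal{S}_n(\beta)|=(-1)^{\sum_{i=1}^n(n-i)\beta_i}\,Z_n(\beta;-1).\end{equation}
Also, Taylor's formula for a polynomial with integer coefficients gives
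\begin{equation}\label{Taylor}Z_n(\beta;-1)\equiv Z_n(\beta;2)-3\,Z_n'(\beta;2)\pmod9,\end{equation}
where the prime denotes differentiation with respect to~$c$.

\subsection{Central binomial coefficients modulo 3}\label{binomial}
Let $\mathcal{C}$ be the set of nonnegative integers whose ternary expansion has no digit~$2$. For $n\ge1$, define
\begin{equation}\label{s}s_n=\begin{cases}(-1)^\ell,&n\in\{9k+1,\,9k+2,\,9k+3\},\text{ where $k\in\mathcal{C}$ has $\ell$ digits equal to }1,\\
0,&\text{otherwise.}\end{cases}\end{equation}
Thus, $s_1=s_2=s_3=1$, $s_{10}=s_{11}=s_{12}=-1$, and the next nonzero term is $s_{28}=-1$.
Since $\mathcal{C}$ has $2^p$ elements less than $3^p$, the number of $n\le N$ with $s_n\ne0$ has order of magnitude $N^\gamma$, where
\begin{equation}\label{gamma}\gamma=\log2/\log3.\end{equation}

Let $w=w(t)=\sum_{k\ge0}\binom{2k}{k}t^k$, regarded as an element of $\F_3[[t]]$. The identity $(1-4t)w^2=1$ becomes
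\begin{equation}\label{w}w^2=1/(1-t).\end{equation}
Therefore $w=(1-t)w^3=(1-t)\,w(t^3)$, so that $w=\prod_{j\ge0}(1-t^{3^j})$. Similarly, $w^5=(1-t)^2w^9=(1+t+t^2)\,w(t^9)$.
It follows that, in~$\F_3$,
\begin{equation}\label{coeffs}[t^{n-1}]\,w^4=n,\qquad[t^{n-1}]\,w^5=s_n,\qquad[t^{n-1}]\,w^6=\tbinom{n+1}{2}.\end{equation}

\section{Main results}\label{results}
The two theorems of this section will be proved in Section~\ref{proofs}. Their corollaries are derived here.

\subsection{Congruences}
\begin{theorem}\label{congruences}
For all $n\ge1$, with $s_n$ given by~\eqref{s},
\begin{alignat}{2}
\label{Dcong}|\DSASM(n)|&\equiv(-1)^{n(n-1)/2}\,\bigl(1-3n+3s_n\bigr)&&\pmod9,\\
\label{DAcong}|\DASASM(2n)|&\equiv(-1)^{n(n+1)/2}\,\bigl(1+3\tbinom n2-3s_n\bigr)&&\pmod9,\\
\label{Tcong}|\TSASM(2n+1)|&\equiv(-1)^{n\lfloor n/2\rfloor}\,\bigl(1+3n^2-3s_n\bigr)&&\pmod9.
\end{alignat}
\end{theorem}
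This result will be proved in Section~\ref{congruencesproof}. It agrees with all of the entries in Table~\ref{card}. At $n=10$, where $s_n=-1$, it agrees with
$|\DSASM(10)|=4610624\equiv5$ and $|\TSASM(21)|=142873\equiv7$.

Note that if $a_n$ is any one of the three counts, then Theorem~\ref{congruences} can be written as
\begin{equation}\label{form}a_n\equiv P_n\,(1\pm3s_n)\pmod9,\end{equation}
where the sign is fixed, and $(P_n)$ is a periodic sequence of units modulo~$9$.

\begin{corollary}\label{aperiodic}
None of the numbers $|\DSASM(n)|$, $|\DASASM(2n)|$ and $|\TSASM(2n+1)|$ is divisible by~$3$, and none of the three sequences is eventually periodic modulo~$9$.
\end{corollary}
\begin{proof}
Use~\eqref{form}. The support of $(s_n)$ is infinite and has density zero, so $(s_n)$ is not eventually periodic modulo~$3$.
\end{proof}

\subsection{Nonexistence of product formulae}
\begin{theorem}\label{main}
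None of the sequences $|\DSASM(n)|$, $|\DASASM(2n)|$ and $|\TSASM(2n+1)|$ has a product formula, in the sense of~\eqref{definition}.

More precisely, let $(a_n)$ be one of these sequences, let $M$ be a positive integer not divisible by~$9$, let $j\ge0$, and let $(b_k)$ be any sequence with a product formula.
Then there exists $C>0$ such that, for all large $N$, there are at least $CN^{\gamma}$ values $k\le N$ for which $a_{Mk+j}\ne b_k$, with $\gamma$ given by~\eqref{gamma}.
\end{theorem}
This result will be proved in Section~\ref{mainproof}, using Theorem~\ref{congruences}.

Note that the first statement is the case $M=1$ of the second, and that it already excludes formulae with case distinctions to any modulus.
The cases $M>1$ show in addition that, for example, there is no formula for DSASMs of even order alone, or of odd order alone.

\begin{corollary}\label{classification}
Fix a symmetry class of ASMs, and $j\in\{0,1,2,3\}$ such that the class contains matrices of order $4k+j$ for all large~$k$. The number of these matrices has a product formula, as a sequence in~$k$,
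except in precisely the following cases: DSASMs, DASASMs with $j$ even, and TSASMs.
\end{corollary}
\begin{proof}
For the listed cases, apply Theorem~\ref{main} with $M=4$, $M=2$ and $M=2$, respectively. All other cases are covered by~\eqref{known}, since
terms of the form~\eqref{basic} keep that form when restricted to an arithmetic progression.
\end{proof}
As indicated in Section~\ref{intro}, this confirms that the list of product formulae given by Robbins~\cite{Rob00} is complete.

\begin{corollary}
None of the three sequences $(a_n)$ of Theorem~\ref{main} satisfies, for all large~$n$, a recurrence in which $a_{n+d}$ is a Laurent polynomial in $a_n,\ldots,a_{n+d-1}$ with coefficients in $\Z[n]$.
In particular, none satisfies a Somos recurrence with integer coefficients.
\end{corollary}
\begin{proof}
Since all terms are units modulo~$9$, the residue of $(n,a_n,\ldots,a_{n+d-1})$ would determine that of the next such tuple. The sequence would then be eventually periodic modulo~$9$,
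contrary to Corollary~\ref{aperiodic}.
\end{proof}

\section{Proofs}\label{proofs}
Theorem~\ref{congruences} is proved in Sections~\ref{stochastic}--\ref{congruencesproof}, and Theorem~\ref{main} is proved in Sections~\ref{padic}--\ref{mainproof}.

\subsection{The partition function at $c=2$}\label{stochastic}
Fix an infinite sequence $\beta$, and attach a variable $\tau_{xy}\in\{0,1\}$ to each pair $x,y\ge0$. Starting from $v_{0y}=0$ and $h_{x0}=\beta_{x+1}$, define labels on the whole quadrant recursively by
\begin{equation}\label{dynamics}d_{xy}=h_{xy}-v_{xy},\qquad v_{x+1,y}=v_{xy}+\tau_{xy}\,d_{xy},\qquad h_{x,y+1}=h_{xy}-\tau_{xy}\,d_{xy}.\end{equation}
These labels lie in $\{0,1\}$ and satisfy~\eqref{ice}. If $d_{xy}\ne0$, then the vertex $(x,y)$ is straight for $\tau_{xy}=0$ and turning for $\tau_{xy}=1$.
If $d_{xy}=0$, then $\tau_{xy}$ has no effect. Note that $d_{xy}$ depends only on the variables $\tau_{x'y'}$ with $x'+y'<x+y$.

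For a function $\phi$ of finitely many of the variables, let $\langle\phi\rangle$ be its sum over all their values, where each variable contributes a factor $-1$ if it equals~$0$, and a factor $2$ if it equals~$1$.
Since $-1+2=1$, this is unchanged if further variables are included in the sum. It is also multiplicative on functions of disjoint sets of variables, and
\begin{equation}\label{moments}\langle1\rangle=1,\qquad\langle\tau_{xy}\rangle=2,\qquad\langle(\tau_{xy}-2)^2\rangle=-2.\end{equation}

\begin{proposition}\label{derivative}
The partition function satisfies $Z_n(\beta;2)=1$ and
$Z_n'(\beta;2)=\sum_{x+y\le n-2}\langle d_{xy}^2\rangle$.
\end{proposition}
\begin{proof}
Consider all choices of the $\tau_{xy}$, $x+y\le n-2$, which produce a given configuration of order~$n$. The variable at a straight or turning vertex is determined, and contributes $-1$ or~$2$.
The variable at any other vertex is free, and contributes $-1+2=1$. The total is the weight of the configuration at $c=2$. Hence, $Z_n(\beta;2)=\langle1\rangle=1$.

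The number of turning vertices is $\sum\tau_{xy}d_{xy}^2$, so that $2Z_n'(\beta;2)=\sum\langle\tau_{xy}d_{xy}^2\rangle$. Since $d_{xy}$ does not depend on $\tau_{xy}$, each term equals $2\langle d_{xy}^2\rangle$.
\end{proof}

\subsection{A convolution equation}\label{convolution}
For a power series $f=\sum_{x,y\ge0}f_{xy}X^xY^y$, define
\[\Sq(f)=\sum_{x,y\ge0}f_{xy}^2\,t^{x+y}.\]
Also, let
\[B=\sum_{x\ge0}\beta_{x+1}X^x,\qquad G=X+Y-2XY,\qquad Q=1+X+Y-3XY.\]

\begin{proposition}\label{renewal}
In $\Z[[t]]$,
\begin{equation}\label{renewaleq}\sum_{n\ge1}Z_n'(\beta;2)\,t^{n-1}=\frac{t}{1-t}\;\frac{\Sq\bigl((1-X)B/Q\bigr)}{1+2\Sq(G/Q)}.\end{equation}
\end{proposition}
\begin{proof}
Let $\xi_{xy}=(\tau_{xy}-2)\,d_{xy}$. By~\eqref{moments},
\begin{equation}\label{noise}\langle\xi_{xy}\rangle=0,\qquad\langle\xi_{xy}^2\rangle=-2\,\langle d_{xy}^2\rangle,\qquad
\langle\xi_{xy}\,\xi_{x'y'}\rangle=0\quad\text{for }(x,y)\ne(x',y').\end{equation}
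For the last equation, assume that $x+y\ge x'+y'$. Then neither $d_{xy}$ nor $\xi_{x'y'}$ depends on $\tau_{xy}$, and $\langle\tau_{xy}-2\rangle=0$.

Let $V$, $H$, $D$ and $\Xi$ be the generating functions in $X$ and $Y$ of the arrays $v$, $h$, $d$ and~$\xi$. Since $\tau_{xy}d_{xy}=2d_{xy}+\xi_{xy}$, equations~\eqref{dynamics} and the boundary conditions give
\[D=H-V,\qquad(1-X)\,V=X\,(2D+\Xi),\qquad(1-Y)\,H=B-Y\,(2D+\Xi).\]
Eliminating $V$ and $H$ gives $(1-X)(1-Y)D=(1-X)B-G\,(2D+\Xi)$. Since $(1-X)(1-Y)+2G=Q$, this is
\[D=f-g\,\Xi,\qquad\text{where}\quad f=(1-X)B/Q,\quad g=G/Q.\]
Now take the coefficient of $X^xY^y$, square it, and apply~\eqref{noise}. All cross terms vanish, leaving
\[\langle d_{xy}^2\rangle=f_{xy}^2-2\sum_{x'\le x,\;y'\le y}g_{x-x',\,y-y'}^2\;\langle d_{x'y'}^2\rangle.\]
Hence, $U=\sum_{x,y}\langle d_{xy}^2\rangle\,t^{x+y}$ satisfies $U=\Sq(f)-2\Sq(g)\,U$. The series $\Sq(g)$ has constant term zero, so this can be solved for~$U$.
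By Proposition~\ref{derivative}, the left side of~\eqref{renewaleq} is $tU/(1-t)$.
\end{proof}

\subsection{Sums of squares modulo 3}\label{squares}
Modulo~$3$, the polynomials above become $Q=1+X+Y$ and $G=X+Y+XY$.

\begin{proposition}\label{sums}
In $\F_3[[t]]$,
\begin{gather}
\label{sq1}\Sq\Bigl(\frac1Q\Bigr)=w,\qquad\Sq\Bigl(\frac{X}{(1+X)\,Q}\Bigr)=w-w^2,\qquad\Sq\Bigl(\frac{1-X}{Q}\Bigr)=2-\frac1w,\\
\label{sq2}1+2\Sq\Bigl(\frac GQ\Bigr)=-\frac{1+w}{w^3}.
\end{gather}
\end{proposition}
\begin{proof}
Let $p_m(z)$ be the homogeneous part of degree $m$ of a series $f$, evaluated at $(X,Y)=(z,1)$. Then $[t^m]\Sq(f)$ is the constant term of $p_m(z)\,p_m(1/z)$.
Write $u=(1+z)(1+1/z)$, so that the constant term of $u^m$ is $c_m=\binom{2m}{m}$. The four cases are as follows.
\begin{itemize}
\item For $1/Q$, $p_m=(-1)^m(1+z)^m$. This gives $c_m$, and hence the series~$w$.
\item For $X/((1+X)Q)$, $p_m=(-1)^{m-1}z\bigl((1+z)^m-z^m\bigr)$. This gives $c_m-1$, and hence the series $w-1/(1-t)$.
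\item For $(1-X)/Q$, $p_0=1$ and $p_m=(-1)^m(1+z)^{m-1}(1-z)$ for $m\ge1$. Since $(1-z)(1-1/z)=1-u$ in characteristic~$3$, this gives $c_{m-1}-c_m$ for $m\ge1$, and hence the series $2-(1-t)w$.
\item For $G/Q$, $p_0=0$, $p_1=1+z$ and $p_m=(-1)^{m-1}(1+z)^{m-2}(1+z+z^2)$ for $m\ge2$. Since $1+z+z^2=z(u-1)$, this gives $c_m-2c_{m-1}+c_{m-2}$ for $m\ge2$, and hence the series $(1-t)^2w-1+2t$.
\end{itemize}
Equations~\eqref{sq1} now follow from~\eqref{w}. Also, $1+2\Sq(G/Q)=1-\Sq(G/Q)=2(1-t)-(1-t)^2w$, which is $-w^{-2}-w^{-3}$.
\end{proof}

Substituting~\eqref{sq2} and $t/(1-t)=w^2-1$ into~\eqref{renewaleq} gives
\begin{equation}\label{key}Z_n'(\beta;2)\equiv[t^{n-1}]\;w^3(1-w)\,\Sq\bigl((1-X)B/Q\bigr)\pmod3.\end{equation}

\subsection{Proof of Theorem~\ref{congruences}}\label{congruencesproof}
By~\eqref{count}, \eqref{Taylor} and Proposition~\ref{derivative},
\begin{equation}\label{general}|\mathcal{S}_n(\beta)|\equiv(-1)^{\sum_i(n-i)\beta_i}\,\bigl(1-3Z_n'(\beta;2)\bigr)\pmod9.\end{equation}

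For DSASMs, take $\beta=(1,1,\ldots)$. Then $(1-X)B=1$, and the sign in~\eqref{general} is $(-1)^{n(n-1)/2}$. By~\eqref{key}, \eqref{sq1} and~\eqref{coeffs},
\[Z_n'(\beta;2)\equiv[t^{n-1}]\,(w^4-w^5)\equiv n-s_n\pmod3.\]
Together with~\eqref{Dblock}, this gives~\eqref{Dcong}.

For TSASMs, take $\beta=(0,1,0,1,\ldots)$. Then $(1-X)B=X/(1+X)$, and the sign is $(-1)^{n\lfloor n/2\rfloor}$. In the same way,
\[Z_n'(\beta;2)\equiv[t^{n-1}]\,w^4(1-w)^2\equiv n+s_n+\tbinom{n+1}2\equiv s_n-n^2\pmod3.\]
Together with~\eqref{Tblock}, this gives~\eqref{Tcong}.

For DASASMs, the signs in~\eqref{general} for $\beta$ and $1-\beta$ have product $(-1)^{n(n-1)/2}$. Hence, \eqref{DAblock} gives
\begin{equation}\label{DAstep}|\DASASM(2n)|\equiv(-1)^{n(n-1)/2}\,2^n\,(1-6\zeta_n)\pmod9,\end{equation}
where $\zeta_n$ is the average of $Z_n'(\beta;2)$ over $\beta\in\{0,1\}^n$. Such averages make sense in $\F_3$, since $2$ is invertible.
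Write $\beta_i=\frac12+\eta_i$, so that the averages of $\eta_i$ and $\eta_i\eta_j$ are $0$ and $\frac14\delta_{ij}$. Then
\[\frac{(1-X)B}{Q}=\frac1{2Q}+\sum_{i\ge1}\eta_i\,X^{i-1}\,\frac{1-X}{Q},\]
and each coefficient of this series involves finitely many $\eta_i$. The average of $\Sq((1-X)B/Q)$, taken coefficientwise, is therefore
\[\frac14\Sq\Bigl(\frac1Q\Bigr)+\frac1{4(1-t)}\Sq\Bigl(\frac{1-X}Q\Bigr)=w+w^2\Bigl(2-\frac1w\Bigr)=-w^2.\]
By~\eqref{key}, $\zeta_n\equiv[t^{n-1}](w^6-w^5)\equiv\binom{n+1}2-s_n\pmod3$. Substituting this and $2^n\equiv(-1)^n(1-3n)\pmod9$ into~\eqref{DAstep} gives~\eqref{DAcong}.

\subsection{Elementary sequences modulo 9}\label{padic}
A set of positive integers will be called \emph{thin} if its lower density is zero, and \emph{negligible} if it has $O(\log N)$ elements up to~$N$.
The union of a thin set and a set of density zero is thin. Every infinite arithmetic progression has infinitely many elements outside any given thin set.
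A rational number will be called a unit if its $3$-adic valuation is zero.

Strassmann's theorem~\cite[Ch.~4]{Cas86} will be used in the following form. If a nonzero power series has coefficients tending to zero in a finite extension of~$\Q_3$,
then it has only finitely many zeros in~$\Z_3$, each of finite multiplicity.

\begin{proposition}\label{periodic}
Let $(r_n)$ be an elementary sequence which is a unit for all $n$ outside a thin set. Then there are a negligible set $\mathcal{E}$ and an integer $T\ge1$ such that $r_n$ is a unit for $n\notin\mathcal{E}$, and
$r_n\equiv r_{n'}\pmod9$ whenever $n,n'\notin\mathcal{E}$ and $n\equiv n'\pmod T$.
\end{proposition}
\begin{proof}
It is sufficient to prove the result on each residue class to some modulus, and the hypotheses are inherited by these classes. So it can be assumed that
$r_n=\prod_if_i(n)^{e_i(n)}$, as in~\eqref{elementary}.

For large $n$, each $f_i(n)$ is a finite sum of terms $p(n)\,\alpha^n$, with $p$ a polynomial and $\alpha\ne0$ algebraic. Let $K$ be a finite extension of $\Q_3$ which contains all of these $\alpha$ and the coefficients
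of all of these~$p$. Let $\mathcal{O}$, $\pi$ and $|\cdot|$ be its ring of integers, a uniformizer and its absolute value. Passing to residue classes again replaces each $\alpha$ by a power of itself.
It can therefore be assumed that each $\alpha$ is a power of $\pi$ times an element $\omega\in1+3\mathcal{O}$. Then $\omega^n=\exp(n\log\omega)$ is a power series in $n$ with coefficients tending to zero.
Grouping the terms of $f_i$ according to the power of~$\pi$, and isolating the largest group which does not vanish identically, gives
\[f_i(n)=\pi^{\lambda_in}\,\bigl(g_i(n)+O(|\pi|^n)\bigr),\]
where $\lambda_i\in\Z$ and $g_i$ is a nonzero power series with coefficients tending to zero. By Strassmann's theorem,
\[g_i(n)=u_i(n)\prod_{\theta\in\Theta}(n-\theta)^{m_{i\theta}},\]
where $\Theta\subset\Z_3$ is finite, $m_{i\theta}\ge0$, and $u_i$ is continuous and nowhere zero on~$\Z_3$.

Choose $\epsilon>0$ such that $\epsilon\sum_\theta m_{i\theta}\le\frac12$ for all~$i$. Let $\mathcal{E}$ be the set of $n$ for which $|n-\theta|<|\pi|^{\epsilon n}$ for some $\theta\in\Theta$.
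If $n<n'$ both satisfy this inequality for the same~$\theta$, then $n'-n$ is divisible by a power of $3$ which is exponentially large in~$n$. Hence, $\mathcal{E}$ is negligible.
For $n\notin\mathcal{E}$, $|g_i(n)|$ is bounded below by a constant multiple of $|\pi|^{n/2}$, and so $f_i(n)=\pi^{\lambda_in}g_i(n)(1+o(1))$.
Raising a factor $1+o(1)$ to an integer power does not increase its $3$-adic distance from~$1$. Therefore, after finitely many integers have been added to~$\mathcal{E}$,
\begin{equation}\label{normal}r_n\in(1+9\mathcal{O})\;\pi^{E(n)}\prod_iu_i(n)^{e_i(n)}\prod_{\theta\in\Theta}(n-\theta)^{E_\theta(n)}\qquad\text{for }n\notin\mathcal{E},\end{equation}
where $E(n)=n\sum_i\lambda_ie_i(n)$ and $E_\theta(n)=\sum_im_{i\theta}\,e_i(n)$ are integer-valued polynomials.

It will now be shown that each $E_\theta$ is zero. Fix $\theta$, and for a large integer $\ell$ consider those $n$ for which $n-\theta$ has $3$-adic valuation~$\ell$.
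These include an infinite arithmetic progression, and hence infinitely many $n\notin\mathcal{E}$ for which $r_n$ is a unit.
For such~$n$, the valuations of $u_i(n)$, and of $n-\theta'$ for $\theta'\ne\theta$, are independent of both $n$ and~$\ell$. Taking valuations in~\eqref{normal} gives
$\ell\,E_\theta(n)+L(n)=0$, where $L$ is a polynomial independent of~$\ell$. This holds for infinitely many~$n$, so it holds identically. Comparing two values of $\ell$ gives $E_\theta=0$.

Finally, write $u_i(n)=\pi^{\mu_i(n)}\tilde u_i(n)$ with $\tilde u_i(n)\in\mathcal{O}^\times$. By continuity and the compactness of $\Z_3$, both $\mu_i(n)$ and the residue of $\tilde u_i(n)$ modulo $9\mathcal{O}$ are periodic in~$n$.
On each residue class modulo a common period, the total exponent $E(n)+\sum_i\mu_i(n)e_i(n)$ of $\pi$ in~\eqref{normal} is a polynomial with infinitely many zeros, so it vanishes.
Hence, for $n\notin\mathcal{E}$, $r_n$ is a unit and
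\[r_n\equiv\prod_i\tilde u_i(n)^{e_i(n)}\pmod{9\mathcal{O}}.\]
The right side is periodic, because each integer-valued polynomial $e_i$ is periodic modulo the order of the finite group $(\mathcal{O}/9\mathcal{O})^\times$. Since $9\mathcal{O}\cap\Z_3=9\Z_3$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
Let $M$ and $j$ be as in the theorem, and write $a'_k=a_{Mk+j}$ and $s'_k=s_{Mk+j}$. Let $\Delta_m$ be the difference operator given by $(\Delta_ms')_k=s'_{k+m}-s'_k$.

\begin{proposition}\label{support}
For fixed $m\ge1$ and $d\ge0$, the number of $k\le N$ with $(\Delta_m^d\,s')_k\not\equiv0\pmod3$ lies between two positive multiples of $N^\gamma$, for all large~$N$.
\end{proposition}
\begin{proof}
The upper bound follows from the corresponding bound for $(s_n)$ in Section~\ref{binomial}.

For the lower bound, write $M=M'$ or $M=3M'$, with $M'$ prime to~$3$. Choose $i\in\{1,2,3\}$ with $i\equiv j\pmod3$, and $q\ge1$ with $3^q\equiv1\pmod{M'}$.
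Fix $p\ge qM'$ such that $3^{p+2}>2dmM$. For each $\kappa\in\mathcal{C}$, consider the interval
\[J_\kappa=\bigl(3^{p+2}\kappa,\;3^{p+2}(\kappa+1)\bigr].\]
By~\eqref{s}, the integers $n\in J_\kappa$ with $s_n\ne0$ all lie in the first half of $J_\kappa$. They include $9(3^p\kappa+k_0)+i$, for each $k_0\in\mathcal{C}$ with $k_0<3^p$.
Taking $k_0=1+3^q+\cdots+3^{(\ell-1)q}$ with $1\le\ell\le M'$ gives every residue of $k_0$ modulo~$M'$. So at least one of these integers is congruent to $j$ modulo~$M$.

For large $\kappa\in\mathcal{C}$, let $Mk+j$ be the largest element of $J_\kappa$ of this form with $s'_k\ne0$. By the choice of~$p$, the integers $M(k+m)+j,\ldots,M(k+dm)+j$ still lie in $J_\kappa$.
Hence, $s'_{k+m}=\cdots=s'_{k+dm}=0$, and $(\Delta_m^d\,s')_k=\pm1$. Different $\kappa$ give different $k$, and the number of $\kappa\in\mathcal{C}$ for which $k\le N$ is at least a positive multiple of~$N^\gamma$.
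\end{proof}

Now let $(b_k)$ have a product formula, with $r=R_m^{\,d}\,b$ elementary, and suppose that the conclusion of Theorem~\ref{main} fails.
Let $\mathcal{B}$ be the set of $k$ for which $a'$ and $b$ differ at one or more of the indices $k,k+m,\ldots,k+dm$. Then
\begin{equation}\label{few}\liminf_{N\to\infty}\;N^{-\gamma}\,\bigl|\mathcal{B}\cap[1,N]\bigr|=0,\end{equation}
and in particular $\mathcal{B}$ is thin. For $k\notin\mathcal{B}$, $r_k=(R_m^{\,d}\,a')_k$. By~\eqref{form}, this is a unit, and
\begin{equation}\label{ratio}r_k\equiv\widetilde P_k\,\bigl(1\pm3\,(\Delta_m^d\,s')_k\bigr)\pmod9,\end{equation}
where $(\widetilde P_k)$ is a periodic sequence of units modulo~$9$.

Proposition~\ref{periodic} therefore applies to~$r$, and provides a negligible set $\mathcal{E}$ and a period~$T$, which can be taken to be a period of $\widetilde P$ as well.
By~\eqref{ratio}, on each residue class modulo~$T$, the sequence $\Delta_m^d\,s'$ is constant modulo~$3$ outside $\mathcal{B}\cup\mathcal{E}$.
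The support of $\Delta_m^d\,s'$ modulo $3$ has density zero, so its union with $\mathcal{B}\cup\mathcal{E}$ is thin, and contains no complete residue class. Hence, each of the constants is zero.

It follows that the support of $\Delta_m^d\,s'$ modulo $3$ is contained in $\mathcal{B}\cup\mathcal{E}$. Since $\mathcal{E}$ is negligible, \eqref{few} now contradicts the lower bound in
Proposition~\ref{support}. This completes the proof of Theorem~\ref{main}.

\section{Discussion}
\subsection{Divisibility by 3}
Each of the formulae in~\eqref{known} produces multiples of~$3$. For example, $|\ASM(4)|=42$, $|\VSASM(5)|=|\HTSASM(3)|=|\DASASM(3)|=3$, $|\VHSASM(9)|=6$ and $|\HTSASM(8)|=5544$,
while $|\QTSASM(16+k)|$ is divisible by $42^2$ for $k\in\{-1,0,1\}$. In view of Corollary~\ref{aperiodic}, the three cases without a product formula are thus exactly those in which the count is never divisible by~$3$.

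This gives a reason for the different behavior of DASASMs of even and odd order. For even order, the matrices separate into two blocks as in~\eqref{DAblock}, and each of the $2^n$ terms has the same nonzero
residue modulo~$3$. For odd order, a central column lies between the blocks, and it was observed in~\cite{BehFisKon17} that the count is then divisible by~$3$ for every order greater than~$1$.

\subsection{Further work}
Three related questions are not settled by the results of this paper.

First, Behrend, Fischer and Koutschan~\cite[Sec.~1]{BehFisKou23} also conjectured that the prime factors of $|\DSASM(n)|$ are not bounded by any polynomial in~$n$. Theorem~\ref{main} proves the consequence which they
drew from this conjecture, but gives no information on the size of the prime factors.

Second, Theorem~\ref{main} concerns single products. It does not exclude a sum of several products, or a product multiplied by a hypergeometric sum.

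Third, the condition on $M$ in the second part of Theorem~\ref{main} is probably unnecessary. It arises because $(s_n)$ vanishes identically on some residue classes modulo~$9$.
Removing it by the present method would require the higher derivatives of $Z_n(\beta;c)$ at $c=2$, which determine the three counts modulo higher powers of~$3$.

\end{document}
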